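\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\begin{document}

\title{Multifractal Spectra of Data with Gaps:\\ Exact Distortion Laws and Tolerance Limits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Time series with gaps are often analyzed by joining the surviving segments without interpolation. The limits of this practice have so far been explored only numerically. We derive the multifractal spectrum of the joined series exactly, in the limit of long records and fine resolution, for embedding windows that resolve the dynamics on both sides of a gap. The generalized dimensions $D_q$ with $q>1$ survive gaps of any size. For flows without equilibria, gap sizes spread continuously over an interval widen the $f(\alpha)$ spectrum by exactly the number of gaps that fit in a window. For hyperbolic maps and gap sizes with exponential tail rate $\kappa$, we obtain a closed formula for every real $q\neq1$. It shows that $D_q$ is preserved if and only if $(1-q)K_q\le q\kappa$, where $K_q$ is the R\'enyi entropy. The true spectrum can be recovered from two embedding dimensions without knowing where the gaps are.
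\end{abstract}

\section{Introduction}

Long observational records are seldom complete. Before such a record is embedded in a phase space, its gaps are usually filled or closed up. Filling them can create false signs of low dimensional dynamics \cite{gra86}, which makes it attractive simply to join the surviving segments. George, Ambika and Misra studied the effect of joining on the correlation dimension \cite{geo15}, and George and Ambika extended the study to the multifractal spectrum $f(\alpha)$ \cite{geo17}. They simulated the R\"ossler and Lorenz systems with Gaussian gaps. The width of the spectrum appeared stable unless the gaps were very frequent or had a size close to the delay $\tau$, while the parameters describing its shape were unreliable. These limits were then carried over to ecological and meteorological data.

To our knowledge these numerical limits remain the best available for joined series. Embedding theorems exist for state dependent sampling intervals \cite{huke} and for known patterns of erased measurements \cite{choi}. They do not describe the measure that results when vectors with different gap patterns are pooled. Ways of handling gaps have been compared numerically for connectivity measures \cite{pap15}. Scaling arguments give the bias that zero filling causes in the multifractal exponents of a spatial field \cite{abbas}, which are different quantities from the dimensions of an attractor. The nearest analogue of what we find is the increase of dimension caused by filtering \cite{badii}, which can also produce phase transitions in $D_q$ \cite{paoli}.

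In this paper we replace the empirical limits by exact laws. A delay vector that straddles a gap pairs a state with its image after a random time. Such vectors form a thin cloud around the true attractor. High moments do not see the cloud, and low moments measure it. Its size is set by the spread and the tail of the gap distribution, and the mean gap size drops out of the limiting dimensions.

We first treat general Lipschitz systems, including flows with Gaussian gaps (Theorems \ref{t1} and \ref{t2}). We then obtain the whole distorted spectrum for hyperbolic maps (Theorem \ref{t3}), with a necessary and sufficient condition for each $D_q$ to be preserved. The tools for this part are the standard Gibbs measures and Moran covers \cite{bowen,pw,pesin}. Finally we show how the distortion can be removed, and compare with the published computations. All results concern noise-free data in the limit of a long record followed by fine resolution.

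\section{Analysis of deterministic series with gaps}

Let $T^t$ be a Lipschitz map ($t$ an integer) or the flow of a Lipschitz vector field $F$, acting on a compact invariant set $X\subset\mathbb R^d$. Write $e^\Lambda$ for a Lipschitz constant of the map, or $\Lambda$ for one of $F$, with $\Lambda>0$. Let $\mu$ be an invariant probability measure with support $X$, and let $h:X\to\mathbb R$ be a Lipschitz observable. For a delay $\tau$ put
\[
\Phi_n(x)=\bigl(h(x),h(T^\tau x),\dots,h(T^{(n-1)\tau}x)\bigr).
\]
We assume that $k$ coordinates suffice in the absence of gaps, meaning that $\Phi_k$ is bi-Lipschitz on $X$. This is the usual conclusion of the embedding theorems \cite{takens,syc}.

The record consists of runs of data separated by gaps. Run lengths and gap sizes are independent of each other and of the dynamics. The gap sizes have a common law $\rho$ on $(0,\infty)$, carried by the integers in the case of a map. The run lengths have a common law of finite mean that allows every length from $\ell\tau$ upwards and nothing shorter, where $\ell\ge1$ is an integer. A Gaussian cut off from below is an example. We join the runs and form delay vectors with $M$ coordinates. Their stationary law is denoted by $\nu$. For an ergodic series it is the limit of the empirical distribution.

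Let $G\subset\{1,\dots,M-1\}$ be the set of positions $a$ such that a gap lies between coordinates $a$ and $a+1$. The probability $p_G$ of this pattern is positive exactly when the elements of $G$ are at least $\ell$ apart. The largest number of gaps in a window is therefore
\[
J=\lceil (M-1)/\ell\rceil .
\]
A pattern with $j$ gaps cuts the window into blocks of lengths $n_0,\dots,n_j$. The states at the starts of the blocks form a chain
\begin{equation}\label{chain}
x_0\sim\mu,\qquad x_i=T^{s_i}x_{i-1},\qquad s_i=n_{i-1}\tau+g_i ,
\end{equation}
where the $g_i$ are independent with law $\rho$. By invariance each $x_i$ has law $\mu$. The delay vector is
\[
\Psi_G(x_0,\dots,x_j)=\bigl(\Phi_{n_0}(x_0),\dots,\Phi_{n_j}(x_j)\bigr).
\]
If $\nu_G$ is its law, then $\nu=\sum_Gp_G\nu_G$. The term $\nu_\emptyset$ is the reconstruction without gaps.

For the exact formulas we use windows that satisfy
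\begin{equation}\tag{W}
(J-1)\ell+2k\le M\le J\ell+1 .
\end{equation}
This forces $\ell\ge 2k-1$. Conversely, if $\ell\ge2k-1$, it holds for every $M=J\ell+1$. With one gap per window it reads $2k\le M\le\ell+1$. Under (W) the pattern
\[
G^*=\{k,\,k+\ell,\,\dots,\,k+(J-1)\ell\}
\]
has $J$ gaps, and all its blocks have length at least $k$. Hence $\Psi_{G^*}$ is bi-Lipschitz on $X^{J+1}$.

We use the maximum norm. For a measure $\lambda$ and $q\ge0$, let $Z_q(\lambda,r)=\sum_Q\lambda(Q)^q$, summed over the grid cubes of side $r$ that have positive mass. For $q<0$ we use the packing sum \cite{lau}. This is the supremum of $\sum_i\lambda(B(z_i,r))^q$ over sets of centres in the support of $\lambda$ with mutual distances greater than $2r$. For $q\neq1$,
\[
D_q(\lambda)=\lim_{r\to0}\frac{\log Z_q(\lambda,r)}{(q-1)\log r}.
\]
We assume that $D_q(\mu)$ exists wherever it appears. The existence of $D_q(\nu)$ is part of each conclusion. As in \cite{geo17,har09}, the spectrum is the Legendre transform $f(\alpha)=\inf_q[q\alpha-(q-1)D_q]$. Its end points are $\alpha_1=D_{\infty}$ and $\alpha_2=D_{-\infty}$.

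Three elementary facts will be used.
\begin{enumerate}
\item[(i)] Bi-Lipschitz maps preserve $D_q$.
\item[(ii)] For $q<1$, a Lipschitz map cannot raise $D_q$, and a finite mixture has $D_q$ at most the largest value among its components. For $0\le q<1$ the mixture also has $D_q$ at least that of each component.
\item[(iii)] For $0\le q<1$, an $L$-Lipschitz map into $\mathbb R^n$ multiplies $Z_q$ by at most $C(1+L)^n$.
\end{enumerate}
For $q\ge0$ these follow by counting the cubes met by the image of a cube, and from the subadditivity of $t^q$ when $q<1$. For $q<0$, one lifts the centres of a packing, or assigns each centre to a component whose support contains it. Throughout, $C$ and $c$ are positive constants independent of $r$, and $R=\log(1/r)$.

For negative $q$ the lightest balls dominate, so we need places where $\nu_{G^*}$ is not covered by other patterns. Consider $z=\Psi_{G^*}(x_0,\dots,x_J)$, with its $i$th gap at position $a$. Call this gap \emph{visible} if neither $(z_{a-k+1},\dots,z_{a+1})$ nor $(z_a,\dots,z_{a+k})$ lies in $\Phi_{k+1}(X)$. This is an open condition. Since $\Phi_k$ is injective, it is equivalent to
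\begin{equation}\label{vis}
h(x_i)\ne h(T^{n_{i-1}\tau}x_{i-1})\quad\text{and}\quad x_i\notin T^\tau\bigl(h^{-1}(z_a)\bigr).
\end{equation}

\begin{lemma}\label{l1}
Assume (W). If all $J$ gaps of $z$ are visible, then $z$ lies outside the support of every $\nu_G$ with $G\ne G^*$.
\end{lemma}

\begin{proof}
Since $|G|\le J$, some $a\in G^*$ is not in $G$. Consider the block of $G$ containing coordinates $a$ and $a+1$. If it contained neither $a-k+1$ nor $a+k$, it would be an interior block of length at most $2k-2<\ell$, which is impossible. So this block contains one of the two strings in the definition of visibility. Any $k+1$ consecutive coordinates of a block lie in $\Phi_{k+1}(X)$. Hence $z$ is outside the compact set $\Psi_G(X^{|G|+1})$.
\end{proof}

\subsection*{Parts of the spectrum that survive datagaps}

\begin{theorem}\label{t1}
(a) Let $\ell\ge k$ and $M\ge2k-1$, and let $\nu^{(k)}$ be the image of $\mu$ under $\Phi_k$. For every gap law, every $q>1$ and every $r$,
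\begin{equation}\label{left}
p_\emptyset^{\,q}\,Z_q(\nu_\emptyset,r)\le Z_q(\nu,r)\le Z_q(\nu^{(k)},r).
\end{equation}
Hence $D_q(\nu)=D_q(\mu)$ for all $q>1$, and $\alpha_1$ is unchanged.

(b) Let $T$ be a map with a Lipschitz inverse, such as a flow sampled at a fixed step. Assume that $\mu$ is mixing, that $D_0(\mu)>0$, and that (W) holds. Then all the $D_q$ are preserved if and only if the gap sizes are bounded. If they are unbounded, $D_0(\nu)=(J+1)D_0(\mu)$.
\end{theorem}

\begin{proof}
(a) The left inequality follows from $\nu\ge p_\emptyset\nu_\emptyset$. Every pattern has a block of length at least $k$, and the first $k$ coordinates of that block have law $\nu^{(k)}$. Projecting onto them merges cubes, which can only increase $Z_q$ when $q>1$. Thus $Z_q(\nu_G,r)\le Z_q(\nu^{(k)},r)$, and the convexity of $t^q$ gives the right inequality. Both $\nu_\emptyset$ and $\nu^{(k)}$ are bi-Lipschitz images of $\mu$.

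(b) If the gaps are bounded, $\nu$ is a finite mixture of Lipschitz images of $\mu$. By (ii), $D_q(\nu)\le D_q(\mu)$ for $q<1$, with equality for $0\le q<1$. For $q<0$, fix $x\in X$ and a pattern, and take a block of length at least $k$, starting at coordinate $a+1$. If the delay vector is within $r$ of $\Phi_M(x)$, the state at the start of that block is within $Cr$ of $T^{a\tau}x$. That state has law $\mu$, and $T^{-a\tau}$ is Lipschitz and preserves $\mu$. Therefore
\[
\nu\bigl(B(\Phi_M(x),r)\bigr)\le\mu\bigl(B(x,Cr)\bigr).
\]
Applying $\Phi_M$ to a packing of $X$ gives $Z_q(\nu,cr)\ge Z_q(\mu,r)$, which is the reverse inequality.

Suppose that the gaps are unbounded, and let $U_0,\dots,U_J$ be nonempty open subsets of $X$. By mixing we can choose possible values of $s_1,s_2,\dots$ one after another, each large enough, so that $\mu(U_0\cap T^{-s_1}U_1\cap T^{-s_1-s_2}U_2\cap\cdots)>0$. So the support of $\nu$ contains a bi-Lipschitz copy of $X^{J+1}$. It is also contained in finitely many Lipschitz images of $X^{j+1}$ with $j\le J$. This gives the value of $D_0(\nu)$.
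\end{proof}

The two outer sums in \eqref{left} satisfy $Z_q(\nu^{(k)},r)\le C_qZ_q(\nu_\emptyset,r)$, with $C_q$ independent of the gaps. So if $D_q$ is estimated from the slope of $\log Z_q$ between scales $r_1<r_2$, the gaps change the estimate by at most
\[
\frac{q\log(1/p_\emptyset)+\log C_q}{(q-1)\log(r_2/r_1)} .
\]
This bound does not involve the gap sizes.

\subsection*{Effect of Gaussian gaps on the $f(\alpha)$ spectrum}

The next result covers the Gaussian gap sizes of \cite{geo17} and needs no hyperbolicity.

\begin{theorem}\label{t2}
Suppose that $\rho[t,\infty)$ decays faster than every exponential.

(a) If $\rho$ is carried by the multiples of a sampling step and $M\ge k$, then $D_q(\nu)=D_q(\mu)$ for $0<q<1$.

(b) Let $T^t$ be a flow with no equilibrium in $X$, and assume (W). If $0<q<1$ and $D_q(\rho)$ exists, then
\[
D_q(\nu)=D_q(\mu)+J\,D_q(\rho).
\]
In particular the increase is $J$ when $\rho$ has a bounded density.

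(c) In the setting of (b), suppose that $\rho$ is carried by a compact interval $I$, with a density bounded above and away from zero there. Suppose also that $h$ is not constant on any arc of an orbit. Then $D_q(\nu)=D_q(\mu)+J$ for every $q<1$.
\end{theorem}

\begin{proof}
\emph{Upper bound for $0<q<1$.} Let $\rho_n$ be the restriction of $\rho$ to $[n,n+1)$. When each $g_i$ is confined to $[m_i,m_i+1)$, the delay vector is a Lipschitz function of $(x_0,g_1,\dots,g_j)$ with constant $Ce^{\Lambda\sum m_i}$. By (iii) and subadditivity,
\[
Z_q(\nu_G,r)\le C\,Z_q(\mu,r)\Bigl(\sum_{n\ge0}e^{M\Lambda n}Z_q(\rho_n,r)\Bigr)^{j}.
\]
Fix $\epsilon>0$. H\"older's inequality gives
\begin{equation}\label{tail}
Z_q(\rho_n,r)\le(3/r)^{1-q}\rho[n,\infty)^q .
\end{equation}
By the tail assumption, the terms with $n>\epsilon R$ therefore contribute $o(1)$. The others contribute at most $(1+\epsilon R)e^{M\Lambda\epsilon R}Z_q(\rho,r)$. Since $Z_q(\rho,r)\ge1$, $j\le J$ and $\epsilon$ is arbitrary, the upper limit defining $D_q(\nu)$ is at most $D_q(\mu)+JD_q(\rho)$.

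On a lattice $Z_q(\rho,r)$ is bounded, so $D_q(\rho)=0$. Then (a) follows from $\nu\ge p_\emptyset\nu_\emptyset$. For a bounded density, \eqref{tail} and the bound $\rho(Q)\le Cr$ give $D_q(\rho)=1$.

\emph{Lower bound in (b).} Integrating the equation of motion gives $|T^ty-y-tF(y)|\le\frac12\Lambda t^2e^{\Lambda|t|}|F(y)|$. Hence
\[
|T^ty-y|\ge\tfrac12|t|\,|F(y)|\qquad\text{for } |t|\le\delta:=1/(2\Lambda).
\]
For two chains \eqref{chain} with $|g_i-g_i'|\le\delta$, this implies
\begin{equation}\label{inv}
\tfrac12|F(x_i)|\,|g_i-g_i'|\le|x_i-x_i'|+e^{\Lambda s_i'}|x_{i-1}-x_{i-1}'| .
\end{equation}
Cut $(0,\epsilon R]$ into $O(R)$ intervals of length at most $\delta$. By \eqref{tail}, the rest of $\rho$ contributes $o(1)$ to $Z_q(\rho,r)$. So one of these intervals, $I'$, has $Z_q(\rho|_{I'},r)\ge cZ_q(\rho,r)/R$.

On $X\times(I')^J$, the map sending $(x_0,g)$ to the delay vector with pattern $G^*$ is injective. By \eqref{inv}, and because $|F|$ is bounded below on $X$, its inverse has Lipschitz constant at most $Ce^{\Lambda\epsilon R}$. Applying (iii) to the inverse,
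\[
Z_q(\nu,r)\ge c\,e^{-C\epsilon R}R^{-J}Z_q(\mu,r)\,Z_q(\rho,r)^J ,
\]
with $C$ independent of $\epsilon$. This proves (b).

\emph{Part (c).} It remains to treat $q\le0$. Each $\nu_G$ is a Lipschitz image of $\mu\times\rho^j$, and $\rho(B(g,r))$ is comparable to $r$ for $g\in I$. Grouping the centres of a packing by the grid cube containing $g$ gives $Z_q(\mu\times\rho^j,r)\le Cr^{j(q-1)}Z_q(\mu,r)$. The upper bound follows from (ii).

For the lower bound, put $y=T^{n_{i-1}\tau}x_{i-1}$. Condition \eqref{vis} becomes $h(T^{g_i}y)\ne h(y)$ and $h(T^{g_i-\tau}y)\ne h(T^{-\tau}y)$. By the assumption on $h$, it holds for an open dense set of $g_i\in I$. So for every $x_0$ we can choose $g_1,\dots,g_J$ in turn to make all gaps visible. By Lemma \ref{l1} and compactness, $X$ is covered by finitely many sets $U$ with the following property. There is a cube $V\subset I^J$ of side less than $\delta$ such that the image of $U\times V$ stays a positive distance from the supports of all $\nu_G$ with $G\ne G^*$.

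Take a packing of $X$ at radius $r$ whose sum is at least $cZ_q(\mu,r)$. The centres in one of the sets $U$ carry a fixed fraction of that sum. Pair each of them with the $cr^{-J}$ points of a $2r$-separated set in $V$. By \eqref{inv} the resulting delay vectors are centres of disjoint balls of radius $c'r$. For small $r$ these balls are charged only by $\nu_{G^*}$.

The ball coming from the centre $x$ has mass at most $C\mu(B(x,r))\,r^J$. Indeed, for $c'$ small it confines $x_0$ to $B(x,r)$. By \eqref{inv} it also confines $g$ to a set of diameter $O(r)$ within each of the finitely many cubes of side $\delta$ that cover $I^J$. Hence $Z_q(\nu,c'r)\ge c\,r^{J(q-1)}Z_q(\mu,r)$.
\end{proof}

Theorems \ref{t1}(a) and \ref{t2}(c) determine the whole curve. Suppose that $(q-1)D_q(\mu)$ is differentiable at $q=1$, with slope $D_1$, and let $f$ be the true spectrum. Taking the Legendre transform gives
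\begin{equation}\label{curve}
f_{\rm gaps}(\alpha)=
\begin{cases}
f(\alpha), & \alpha\le D_1,\\
\alpha, & D_1\le\alpha\le D_1+J,\\
J+f(\alpha-J), & \alpha\ge D_1+J .
\end{cases}
\end{equation}
The width $\alpha_2-\alpha_1$ grows by exactly $J$, whatever the mean gap size. Even a monofractal attractor acquires a spectrum of width $J$.

The fit $A(\alpha-\alpha_1)^{\gamma_1}(\alpha_2-\alpha)^{\gamma_2}$ of \cite{geo17,har09} cannot reproduce \eqref{curve}. It is analytic and vanishes at $\alpha_2$, so it cannot equal $\alpha$ on an interval. Thus $\gamma_1$ and $\gamma_2$ have no exact values in the presence of such gaps.

Rounding bounded gap sizes to multiples of a step $\Delta t$ moves each delay vector by $O(\Delta t)$. For $q\ge0$ and $r\ge\Delta t$ this changes $Z_q(\nu,r)$ only by a bounded factor. For a finely sampled flow, the continuous model therefore describes the scales above the sampling step, and the lattice model describes the limit $r\to0$.

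\section{Analysis of hyperbolic systems with gaps}

Chaos amplifies the effect of long gaps, so that a heavier tail can distort the spectrum even on a lattice. For hyperbolic maps this effect can be computed exactly.

Let $X$ be an infinite, topologically mixing, locally maximal hyperbolic set of a $C^2$ surface diffeomorphism, or such a repeller of a $C^2$ conformal expanding map. Let $\mu$ be the Gibbs measure of a H\"older potential $\varphi$, normalized so that the topological pressure $P(\varphi)$ is zero. This includes the natural measure of a hyperbolic attractor. The R\'enyi entropies of $\mu$ are given by $(1-q)K_q=P(q\varphi)$.

Let $\psi_+$ and $\psi_-$ be the logarithmic rates of expansion and contraction, both positive in an adapted metric. Define $\beta_\pm(q,b)$ and $\beta(q,b)$ by
\begin{equation}\label{beta}
P(q\varphi-\beta_\pm\psi_\pm)=b,\qquad \beta=\beta_++\beta_- .
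\end{equation}
For a repeller, everything that refers to contraction is omitted. The pressure in \eqref{beta} decreases strictly with $\beta_\pm$, so both roots have the sign of $P(q\varphi)-b$. Without gaps, $(1-q)D_q(\mu)=\beta(q,0)$ \cite{pw,pesin}.

\begin{theorem}\label{t3}
Assume (W), and that $h$ is not constant on any nonempty open subset of $X$. Suppose that $\rho(n)>0$ for all $n\ge1$ and that $-n^{-1}\log\rho(n)\to\kappa\in[0,\infty)$. Then for every real $q\ne1$,
\begin{equation}\label{main}
D_q(\nu)=D_q(\mu)+\frac{J}{1-q}\,\max\{0,\beta(q,q\kappa)\}.
\end{equation}
\end{theorem}

For $q>1$ we have $P(q\varphi)<0\le q\kappa$, and \eqref{main} is Theorem \ref{t1}(a). We prove it for $q<1$. Write $\beta^*=\max\{0,\beta(q,q\kappa)\}$ and $\tilde\varphi=\varphi-\kappa$.

\subsection*{Symbolic description}

A Markov partition codes $X$ by a mixing subshift of finite type. For a H\"older function $\phi$ and an admissible word $w$, let $\phi(w)$ be the infimum over the cylinder $[w]$ of the sum of $\phi$ along $|w|$ steps. We use the following standard facts \cite{bowen}.
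\begin{itemize}
\item $\phi(ww')=\phi(w)+\phi(w')+O(1)$.
\item If $P(\phi)=0$, the invariant Gibbs measure $\eta$ of $\phi$ satisfies $\eta[w]\asymp e^{\phi(w)}$ and $\eta[w]\le Ce^{-c|w|}$. Here $\asymp$ means equality up to constant factors.
\item There is an $N$ with the following property. If a bounded number of words are prescribed at places separated by at least $N$ free symbols, the $\mu$-measure of this event is comparable to the product of their measures.
\end{itemize}

At a given time, let $u$ be the shortest word starting there with $\psi_+(u)\ge R$. Let $v$ be the shortest word ending just before it with $\psi_-(v)\ge R$. For a repeller $v$ is empty. Let $\mathcal U$ and $\mathcal V$ be the sets of such words, whose lengths are comparable to $R$. Extending a word increases its $\psi_\pm$ weight. Hence, \emph{as the reference time moves forward, neither end of the string $vu$ moves backward.}

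The subsets of $X$ coded by the strings $vu$ are the \emph{cells} of a Moran cover \cite{pw,pesin}. By bounded distortion, each cell has diameter at most $Cr$ and contains a point at distance at least $r/C$ from all other cells. In particular a cube of side $r$ meets boundedly many cells.

\begin{lemma}\label{l2}
Let $P(\phi-b\psi_+)=0$, and let $\eta$ be the Gibbs measure of $\phi-b\psi_+$. Then $u\mapsto\eta[u]$ is a probability distribution on $\mathcal U$, and $e^{\phi(u)}\asymp e^{bR}\eta[u]$ for $u\in\mathcal U$. The sum of $e^{\phi(w)}$ over all words with $\psi_+(w)\le R+C$ is $O(R\,e^{\max\{0,b\}R})$. The same holds for $\mathcal V$ and $\psi_-$.
\end{lemma}

\begin{proof}
For every word, $e^{\phi(w)}\asymp e^{b\psi_+(w)}\eta[w]$. The cylinders of $\mathcal U$ form a partition, and $\psi_+(u)=R+O(1)$ on $\mathcal U$. The words in the last sum have $O(R)$ possible lengths, and those of each length have total $\eta$-measure at most one.
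\end{proof}

\subsection*{Upper bound}

Fix a pattern with $j$ gaps, and let $v_iu_i$ code the cell of $x_i$ in the chain \eqref{chain}. Call step $i$ \emph{long} if $s_i\ge|u_{i-1}|+|v_i|+N$, and \emph{short} otherwise. The \emph{record} of the chain consists of
\begin{itemize}
\item the two outer words $v_0$ and $u_j$;
\item for each long step, the pair $(u_{i-1},v_i)$, but not the value of $s_i$;
\item for each short step, the whole word $w_i$, of length $s_i$, between $x_{i-1}$ and $x_i$.
\end{itemize}
The record determines the cells of all the $x_i$. To find $u_i$, read forward through the short steps until a long step or the end of the chain is reached. The word of $\mathcal U$ recorded there extends at least as far as $u_i$, by the monotonicity noted above. The word $v_i$ is found in the same way backwards.

Give a record the weight
\[
W=\exp\Bigl[\varphi(v_0)+\varphi(u_j)+\sum_{\rm long}\bigl(\tilde\varphi(u_{i-1})+\tilde\varphi(v_i)\bigr)+\sum_{\rm short}\tilde\varphi(w_i)\Bigr].
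\]
All recorded words have length $O(R)$. In this range, both $\Pr(s_i=n)$, when it is nonzero, and $\Pr(s_i\ge n)$ equal $e^{-\kappa n+o(R)}$. The Gibbs properties then show that every record that can occur has probability $e^{o(R)}W$, uniformly over records.

We now sum $W^q$ using Lemma \ref{l2}. The outer words contribute $O(e^{\beta(q,0)R})$. A long step contributes $O(e^{\beta(q,q\kappa)R})$. The word of a short step splits into a prefix of $u_{i-1}$, fewer than $N$ further symbols, and a suffix of $v_i$. Since $\beta_+$ and $\beta_-$ have the same sign, a short step contributes $O(R^2e^{\beta^*R})$. Altogether
\begin{equation}\label{sum}
\sum_{\rm records}\Pr(\text{record})^q\le\exp\bigl[(\beta(q,0)+j\beta^*)R+o(R)\bigr].
\end{equation}

The delay vectors with a given record lie in a set of diameter $O(r)$. For $0\le q<1$, subadditivity therefore bounds $Z_q(\nu_G,r)$ by a constant times \eqref{sum}.

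For $q<0$, every point $z$ in the support of $\nu_G$ lies in the image of some tuple of cells. This tuple has a record in which all steps are long, and all delay vectors with that record lie in $B(z,Cr)$. Disjoint balls receive different records, so $Z_q(\nu_G,Cr)$ is again bounded by \eqref{sum}. As $j\le J$, fact (ii) gives the upper bound in \eqref{main}.

\subsection*{Lower bound}

If $\beta^*=0$, then $P(q\varphi)\le q\kappa$, which forces $q>0$. The bound then follows from $\nu\ge p_\emptyset\nu_\emptyset$. Suppose now that $\beta^*>0$, and consider the pattern $G^*$. Every tuple of cells, at every scale, has positive probability, so the law of the chain has support $X^{J+1}$.

The level sets of $h$ are closed and nowhere dense, and $T$ is a local homeomorphism of $X$. By \eqref{vis} we can choose $x_0,\dots,x_J$ in turn so that all gaps are visible. By Lemma \ref{l1}, we can then fix small cylinders around these points whose product is mapped by $\Psi_{G^*}$ a positive distance away from the supports of the other $\nu_G$.

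For a tuple of cells $\mathbf c=(v_0u_0,\dots,v_Ju_J)$, let $W(\mathbf c)$ be the weight of its record with all steps long. Draw the $2J+2$ words independently from the distributions of Lemma \ref{l2}, taking $\phi=q\varphi$ for $v_0$ and $u_J$, and $\phi=q\tilde\varphi$ for the others. If $\pi(\mathbf c)$ is the probability of drawing $\mathbf c$, then
\[
W(\mathbf c)^q\asymp e^{(\beta(q,0)+J\beta^*)R}\,\pi(\mathbf c).
\]
Put $\sigma=\lceil\sqrt R\rceil$. Call the draw \emph{good} if
\begin{enumerate}
\item[1.] each pair $v_i,u_i$ extends the central word of the $i$th fixed cylinder, and
\item[2.] for each $i\ge1$, the last $\sigma$ symbols of $u_{i-1}$ do not occur as a subword of $v_iu_i$.
\end{enumerate}
The first condition makes each $v_iu_i$ admissible, and its probability is bounded below independently of $R$. For the second, note that $v_iu_i$ has $O(R)$ subwords of length $\sigma$, and that the independent word $u_{i-1}$ can end at $O(R)$ places. By the invariance and exponential decay of the Gibbs measure, the second condition fails with probability $O(R^2e^{-c\sigma})$, which tends to zero. Therefore
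\begin{equation}\label{good}
\sum_{\mathbf c\ \rm good}W(\mathbf c)^q\ge c\,e^{(\beta(q,0)+J\beta^*)R}.
\end{equation}

We claim that the chain falls in a good tuple $\mathbf c$ with probability $e^{o(R)}W(\mathbf c)$. The record with all steps long gives the lower estimate. For the upper estimate, suppose that the chain is in $\mathbf c$ with $s_i<|u_{i-1}|+|v_i|-\sigma$ for some $i$. Then the string $v_iu_i$ starts before the last $\sigma$ symbols of $u_{i-1}$, and by monotonicity it ends no earlier than they do. It thus contains them, contrary to the second condition. So
\[
s_i\ge|u_{i-1}|+|v_i|-\sigma\qquad\text{for all } i .
\]
Forget the last $\sigma+N$ symbols of each $u_{i-1}$. The remaining strings are separated by at least $N$ free symbols. The Gibbs properties and the tail of $\rho$ then bound the probability by $e^{O(\sigma)+o(R)}W(\mathbf c)$, which proves the claim.

Let $0\le q<1$. Each cube of side $r$ meets the images of boundedly many tuples, and each such image meets boundedly many cubes. So $Z_q(\nu,r)$ is at least $e^{-o(R)}$ times the sum in \eqref{good}.

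Let $q<0$. In each good tuple choose a point at distance at least $r/C$ from all other tuples. The images of these points lie in the support of $\nu$ and are the centres of disjoint balls of radius $cr$. For small $r$, each ball is charged only by $\nu_{G^*}$, and only through its own tuple. Its mass is therefore at most $e^{o(R)}W(\mathbf c)$, and we obtain the same lower bound for $Z_q(\nu,cr)$. This completes the proof of Theorem \ref{t3}. \qed

\subsection*{The tolerable range}

\begin{corollary}\label{c1}
In the setting of Theorem \ref{t3}, $D_q(\nu)=D_q(\mu)$ if and only if
\begin{equation}\label{crit}
(1-q)K_q\le q\kappa .
\end{equation}
For $0\le q<1$ this criterion holds without (W), for every $\ell\ge1$ and $M\ge2k$, with equality of dimensions understood to include the existence of $D_q(\nu)$.
\end{corollary}

\begin{proof}
The root $\beta(q,q\kappa)$ has the sign of $P(q\varphi)-q\kappa$. The upper bound above did not use (W). For $0\le q<1$ the lower bound did not use visibility, and it applies to the pattern $\{k\}$ whenever $M\ge2k$. So the increase in $D_q$ lies between $\beta^*/(1-q)$ and $J\beta^*/(1-q)$.
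\end{proof}

Let $\eta$ be the Gibbs measure of $q\varphi$. By the variational principle, $\int\varphi\,d\eta$ is at most minus the entropy of $\eta$, so it is negative. Thus $P(q\varphi)-q\kappa$ decreases strictly, from the topological entropy at $q=0$ to $-\kappa$ at $q=1$. It has a unique zero $q_c\in(0,1]$, and the tolerable range is exactly $q\ge q_c$. At $q_c$, differentiating \eqref{beta} gives
\[
\frac{d}{dq}\beta_\pm(q,q\kappa)=\frac{\int\varphi\,d\eta-\kappa}{\int\psi_\pm\,d\eta}<0 .
\]
So $(q-1)D_q(\nu)$ has a corner at $q_c$. This is a first order phase transition, and it again puts a straight segment into $f(\alpha)$.

\emph{Power law gaps} have $\kappa=0$. Then $q_c=1$, and $D_q(\nu)=(J+1)D_q(\mu)$ for every $q<1$.

\emph{Gaussian gaps on the lattice} correspond to $\kappa=\infty$. The dimensions with $q>0$ are preserved, by Theorems \ref{t1}(a) and \ref{t2}(a). For $q<0$, the lower bound above used only $\rho(n)>0$ and an upper estimate on the tail, so it holds with every finite $\kappa$. Since $\beta(q,q\kappa)\to\infty$ as $\kappa\to\infty$, we get $D_q(\nu)=\infty$. The spectrum then has no finite right end point.

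\emph{Independent loss of samples} with probability $\theta$, with $\tau=1$, has $\ell=1$ and $\kappa=\log(1/\theta)$. For $0<q<1$ and $M\ge2k$, the dimension $D_q$ survives exactly when
\[
\theta\le\exp[-(1-q)K_q/q].
\]
As an example, take $x\mapsto3x \bmod 1$ on the middle-thirds Cantor set, with its uniform measure and $h(x)=x$. Here $k=1$, so (W) holds with $J=M-1$. All true dimensions equal $D=\log2/\log3$. With $\theta=1/2$, formula \eqref{main} gives, for $q<1$,
\[
D_q(\nu)=D\Bigl[1+(M-1)\max\Bigl\{0,\frac{1-2q}{1-q}\Bigr\}\Bigr].
\]
A monofractal is turned into an apparent multifractal, with $\alpha$ ranging from $D$ to $(2M-1)D$.

\section{Application to datasets with gaps}

\subsection*{Recovery of the true spectrum}

If the positions of the gaps are known, one can discard the vectors that straddle them, as is done for other quantifiers in \cite{pap15}. This leaves $\nu_\emptyset$, which has the true spectrum. The formulas above give a correction that also works when the positions have been lost. Write $D_q^{(M)}$ for the dimension of the joined series at embedding dimension $M$.

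\begin{corollary}\label{c2}
Let $\ell\ge2k-1$. In the settings of Theorems \ref{t1}(a), \ref{t2} and \ref{t3}, whenever the dimensions are finite,
\[
D_q(\mu)=2D_q^{(\ell+1)}-D_q^{(2\ell+1)} .
\]
\end{corollary}

\begin{proof}
The two windows satisfy (W) with $J=1$ and $J=2$. In each theorem the increase in $D_q$ is $J$ times a quantity that does not depend on $M$.
\end{proof}

The correction uses only the minimum run length $\ell$. It needs no estimate of the gap law or of the dynamics. The proof also shows that a distorted $D_q$ grows linearly along $M=J\ell+1$, while $D_2$ stays constant. Saturation of $D_2$ with $M$, which is used in \cite{geo17} to screen the datasets, therefore does not certify the right branch of the spectrum.

\subsection*{Surrogate analysis}

Consider a stationary Gaussian sequence whose spectral density is bounded away from zero. The covariance matrix of any $M$ distinct samples is at least $c$ times the identity, whatever their spacing. The delay vectors of the joined sequence therefore have a bounded density. This gives $Z_q\le(Cr^M)^{q-1}$ for $q>1$, and H\"older's inequality on a bounded region gives the matching lower bound. So $D_q=M$ for every gap law.

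For a deterministic signal with $\ell\ge k$ and $M\ge2k$, Theorem \ref{t1}(a) gives $D_q(\nu)=D_q(\mu)\le k<M$. In the limit considered here, the left branch thus separates deterministic data from such Gaussian surrogates at every gap size.

\subsection*{Comparison with the R\"ossler computations}

For the R\"ossler system without gaps, $(\alpha_1,\alpha_2)=(1.60,2.99)$ is reported in \cite{geo17}. With runs of mean length $7\tau$, the reported values are $(1.81,4.04)$ for gaps of mean size $\tau$, and $(1.73,2.98)$ for mean size $8\tau$. Equation \eqref{curve} with $J=1$ would give $(1.60,3.99)$ in both cases. The first case resembles this, and the second does not.

These computations use finite records, and the rule given there for choosing $M$ does not meet (W). They are thus not a test of our theorems, and our theorems do not explain the peak seen at gap size $\tau$. They do show that, under their hypotheses, no such peak remains in the limiting spectrum.

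\section{Conclusion}

We have computed the effect of joining the segments of a time series on the multifractal spectrum of its reconstructed attractor. The dimensions with $q>1$ are preserved for every gap law. For flows without equilibria, gap sizes spread over an interval widen the spectrum by exactly $J$. For hyperbolic maps the whole spectrum is given by \eqref{main}, and \eqref{crit} is the exact condition for a moment to be tolerable.

The results are asymptotic and give no rate of convergence in the length of the record. The exact formulas need runs and windows about twice as long as an ordinary embedding. Theorem \ref{t2}(b) and (c) exclude attractors that contain an equilibrium, such as the Lorenz attractor, although Theorems \ref{t1}(a) and \ref{t2}(a) apply to them.

For data with gaps, the results suggest the following procedure. Vectors that straddle a gap should be removed whenever they can be identified. Otherwise, evidence of determinism should be drawn from $q>1$. Any width found on the right branch should be checked at a second embedding dimension, and corrected with Corollary \ref{c2} if it grows. The spread and the tail of the gap distribution should be reported along with its mean, since these determine the limiting distortion.

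\end{document}
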